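\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bZ{\mathbb Z}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\Ql{\mathbb Q_\ell}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\fX{\mathfrak X}
\newcommand\fn{\mathfrak n}
\newcommand\fh{\mathfrak h}
\newcommand\tG{\widetilde\Gamma}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\RZ}{\operatorname{RZ}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
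\newcommand\co{\colon\,}

\begin{document}
\title{Higher Todd genera in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenberg's analogue of the Novikov Conjecture, now a theorem, says that
the higher Todd genera of a smooth complex projective variety are
birational invariants. He asked for an algebraic version valid in
characteristic $p$. We define higher Todd genera using the continuous
$\ell$-adic cohomology of the \'etale fundamental group, and prove that
they are birational invariants in dimension at most $6$, for every
fundamental group and in every characteristic. In arbitrary dimension we
prove invariance for the components of the Todd class of codimension at
most $5$, and for all virtually nilpotent groups. The general case is
left open. We also show, with no hypothesis on the group, that no other
higher Chern numbers can be birational invariants.
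\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}
\label{sec:intro}

The Novikov Conjecture predicts that the signature stays homotopy
invariant when the $L$-class is paired with the cohomology of the
fundamental group. Rosenberg \cite{Ro} proposed a counterpart for the
Todd class and birational equivalence. For complex varieties it is now
known to hold:

\begin{thm}[\cite{Ro,BSY,BW}]
\label{thm:complex}
Let $V$ be a smooth complex projective variety, $\pi$ a discrete group,
$u\co V\to B\pi$ a continuous map, and $x\in H^*(B\pi,\bQ)$. Then
$\langle \td(V)\cup u^*x,[V]\rangle$ is a birational invariant.
\end{thm}

The main theorem of \cite{Ro} is this statement for groups satisfying
the Strong Novikov Conjecture. The work of Brasselet, Sch\"urmann and
Yokura \cite{BSY} and of Block and Weinberger \cite{BW} removed that
hypothesis. There are also versions for compact complex manifolds
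\cite{BP} and for elliptic genera \cite{BL}. All of these rest on
resolution of singularities or on weak factorization.

In \cite[Remark 5.3]{Ro}, Rosenberg asks for an algebraic version that
makes sense in characteristic $p$. The difficulty he points out is that
the \'etale fundamental group is built from finite groups, which have no
rational cohomology. One can avoid it by passing to the limit before
tensoring with $\bQ$.

Throughout, $k$ is an algebraically closed field, $\ell$ is a prime
invertible in $k$, and an isomorphism $\bZ_\ell(1)\cong\bZ_\ell$ is
fixed. Varieties are integral, and $\pi_1$ is the \'etale fundamental
group.

\begin{defn}
\label{def:Td}
For a profinite group $\pi$, put
\[
H^*(\pi,\Ql)=\Bigl(\varprojlim_m H^*(\pi,\bZ/\ell^m)\Bigr)\otimes\bQ .
\]
Let $V$ be a smooth projective variety over $k$. A continuous
homomorphism $u\co\pi_1(V)\to\pi$ induces a map $u^*$ from
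$H^*(\pi,\Ql)$ to the \'etale cohomology $H^*(V,\Ql)$. The
\textbf{higher Todd genus} attached to $x\in H^*(\pi,\Ql)$ is
\[
\Td_x(V,u)=\langle \td(V)\cup u^*x,[V]\rangle\in\Ql .
\]
\end{defn}

For an elliptic curve, for instance, all of the cohomology comes from
the fundamental group in this way. A birational map between smooth
projective varieties identifies their fundamental groups
\cite[X, 3.4]{SGA1}, so Rosenberg's problem takes the following form.

\begin{conj}
\label{conj:main}
Let $V_1\dashrightarrow V_2$ be a birational map of smooth projective
varieties of dimension $n$ over $k$. Let $u_\nu\co\pi_1(V_\nu)\to\pi$,
$\nu=1,2$, be continuous homomorphisms to a profinite group which
correspond under this map. Then for all $x\in H^*(\pi,\Ql)$,
\begin{equation}
\label{eq:inv}
\Td_x(V_1,u_1)=\Td_x(V_2,u_2).
\end{equation}
\end{conj}

In positive characteristic the closest earlier result is due to
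Chatzistamatiou and R\"ulling \cite[Theorem 1]{CR}. They show that if the
birational map is compatible with morphisms $f_\nu\co V_\nu\to S$, then
$R^af_{1*}\cO\cong R^af_{2*}\cO$ for all $a$. This gives \eqref{eq:inv}
for $x=1$, for birational morphisms, and for classes pulled back from a
projective $S$. In general, however, no such $S$ is available to take the
place of $B\pi$. Write $\td_j$ for the component of codimension $j$ of
the Todd class. Combining \cite{CR} with resolution of singularities in
dimension three \cite{CP}, one can treat $\td_j$ for $j\le3$, and so
obtain the conjecture for $n\le4$.

Our main result goes two steps beyond what resolution provides.

\begin{thm}
\label{thm:main}
In every characteristic, in every dimension $n$, and for every profinite
group $\pi$, equation \eqref{eq:inv} holds for all
$x\in H^{2n-2j}(\pi,\Ql)$ with $j\le 5$. Conjecture \ref{conj:main} is
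true for $n\le 6$.
\end{thm}

The proof occupies Sections \ref{sec:method} and \ref{sec:details}. Its
new ingredient is a Riemann--Roch theorem (Theorem \ref{thm:RR}) for a
complex which need not be coherent, but which has coherent direct images
in two directions. The restriction on $j$ can be dropped in the following
cases.

\begin{thm}
\label{thm:alldim}
In every characteristic and every dimension, equation \eqref{eq:inv}
holds if any one of the following conditions is satisfied.
\begin{enumerate}
\item[(a)] The group $\pi$ has an open nilpotent subgroup.
\item[(b)] The class $x$ is a polynomial in classes of degree $1$, and in
classes of degree $2$ whose pull-backs to $V_1$ are $\Ql$-linear
combinations of divisor classes.
\item[(c)] The normalization of the graph of the birational map is
covered by the images of smooth morphisms from varieties that admit a
resolution of singularities.
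\end{enumerate}
\end{thm}

Part (a) comes from adapting Katzarkov's argument \cite{Ka} to
characteristic $p$, which reduces it to the situation of \cite{CR}. In
Section \ref{sec:converse} we prove that every birationally invariant
higher Chern number is a higher Todd genus. Over $\bC$ this was shown in
\cite[Theorem 4.3]{Ro} for groups whose even homology is spanned by
projective varieties. We need no condition on the group or on the
characteristic.

We do not prove Conjecture \ref{conj:main} in general; see Remark
\ref{rem:open}. Several forms of resolution in characteristic $p$ have
recently been announced. Perry and Schreieder \cite{PS} sketch a proof
for $p$ large relative to the dimension, and Hu \cite{Hu} announces
resolution up to smooth morphisms; see also \cite{Ti}. We use none of
these. Once confirmed, each would give the conjecture in its range, by
Theorem \ref{thm:alldim}(c).

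\section{Method of Proof}
\label{sec:method}

We begin by removing the fundamental group from the problem. Write
$A_i(Z)$ for the Chow group of $i$-cycles with \emph{rational}
coefficients. If $Z$ is proper, $A_i(Z)$ pairs with $H^{2i}(Z,\Ql)$, and
the pairing satisfies the projection formula \cite[\S6]{La}. Let
$\Gamma\subset V_1\times V_2$ be the closure of the graph of the
birational map, and let $\tG$ be its normalization. We write $p_1,p_2$
for the projections from either one.

\begin{prop}
\label{prop:cycle}
Suppose there is a class $z\in A_{n-j}(\Gamma)$ such that
\begin{equation}
\label{eq:cycle}
p_{\nu*}z=\td_j(V_\nu)\cap[V_\nu],\qquad \nu=1,2 .
\end{equation}
Then \eqref{eq:inv} holds for all $\pi$ and all $x\in H^{2n-2j}(\pi,\Ql)$.
\end{prop}

\begin{proof}
Let $U\subset\tG$ be a dense open set on which both projections are open
immersions. The homomorphisms $u_1p_{1*}$ and $u_2p_{2*}$ agree on
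$\pi_1(U)$, and this group maps onto $\pi_1(\tG)$ because $\tG$ is
normal. Hence
\begin{equation}
\label{eq:agree}
p_1^*u_1^*x=p_2^*u_2^*x\quad\text{in }H^*(\tG,\Ql).
\end{equation}
As $\tG\to\Gamma$ is finite and surjective, $z$ lifts to $A_{n-j}(\tG)$.
Evaluate \eqref{eq:agree} on a lift.
\end{proof}

Over $\bC$ the same proof applies to discrete groups. The first
assertion of Theorem \ref{thm:main} thus follows from a stronger
statement about Chow groups:

\begin{thm}
\label{thm:cycle}
For each $j\le5$ there is a class $z\in A_{n-j}(\Gamma)$ satisfying
\eqref{eq:cycle}.
\end{thm}

By a \emph{complex} we mean an object of the bounded derived category
with quasi-coherent cohomology sheaves. We call it \emph{coherent} if
these sheaves are coherent. A coherent complex $N$ on a variety $Z$ has
Baum--Fulton--MacPherson classes $\tau_i(N)\in A_i(Z)$, with the following
properties \cite[\S18.3]{Fu}. They are additive in triangles and commute
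with proper push-forward. If $N$ is supported in dimension at most $i$,
then $\tau_i(N)$ is its $i$-cycle, the multiplicities being alternating
sums of lengths. If $Z$ is smooth, then $\tau(N)=\ch(N)\td(Z)\cap[Z]$.

To get \eqref{eq:cycle} for every $j$, it would therefore be enough to
find a coherent complex on $\Gamma$ whose direct images are $\cO_{V_1}$
and $\cO_{V_2}$. A resolution of $\Gamma$ provides one. The structure
sheaf of a singular model can have higher direct images, even when the
model is normal and Cohen--Macaulay \cite{IY}. So we use all models at
once.

For a variety $Z$, the Riemann--Zariski space $\RZ(Z)$ consists of the
valuation rings of $k(Z)$ that have a center on $Z$. As a ringed space it
is the inverse limit of the varieties $Z'$ with a proper birational
morphism $g\co Z'\to Z$. Let $\rho\co\RZ(Z)\to Z$ be the projection, and
put
\[
M_Z=R\rho_*\cO_{\RZ(Z)} .
\]
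Cohomology commutes with such limits \cite[Tag 0A37]{St}, so
\begin{equation}
\label{eq:colim}
\cH^a(M_Z)=\varinjlim R^ag_*\cO_{Z'} .
\end{equation}
These sheaves are quasi-coherent and vanish for $a>\dim Z$, so $M_Z$ is a
complex. If $g\co Z'\to Z$ is proper and birational, then
$\RZ(Z')=\RZ(Z)$, and hence $Rg_*M_{Z'}=M_Z$.

\begin{prop}
\label{prop:smooth}
If $f\co Z'\to Z$ is a smooth morphism of varieties, the natural map
$f^*M_Z\to M_{Z'}$ is an isomorphism. In particular $M_Z=\cO_Z$ for
smooth $Z$.
\end{prop}

We claim no novelty for this proposition. Where resolutions exist it
follows from \cite{CR}. Its rigid analytic counterpart is the vanishing
theorem of Bartenwerfer \cite{Ba} and van der Put \cite{vdP} for
polydiscs, which is used in place of resolution in \cite{MRS}. In Section
\ref{sec:details} we give a direct proof, by the same reduction to one
variable. The proposition yields
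\begin{equation}
\label{eq:push}
Rp_{\nu*}M_\Gamma=\cO_{V_\nu},\qquad\nu=1,2 .
\end{equation}

The trouble is that we do not know whether $M_\Gamma$ is coherent. It is
coherent in low codimension, because of the following theorem.

\begin{thm}[Cossart--Piltant {\cite[Theorem 1.1]{CP}}]
\label{thm:CP}
Every reduced, separated, quasi-excellent Noetherian scheme of dimension
at most $3$ receives a proper birational morphism from a regular scheme.
\end{thm}

If a complex is coherent outside a closed set of dimension $d$, one
expects to have a class $\tau_i$ only for $i>d$. The next theorem gives
one for $i=d$ and $i=d-1$ as well.

\begin{thm}
\label{thm:RR}
Let $V_1$ and $V_2$ be projective varieties, and let
$\Gamma\subset V_1\times V_2$ be any closed subvariety. Let $M$ be a
complex on $\Gamma$ such that $Rp_{1*}M$ and $Rp_{2*}M$ are coherent.
Suppose that $M$ is coherent outside a closed set $\Sigma$ of dimension
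at most $i+1$. Then there is $z\in A_i(\Gamma)$ with
\[
p_{\nu*}z=\tau_i(Rp_{\nu*}M),\qquad\nu=1,2 .
\]
\end{thm}

The idea is as follows. A stalk of $M$ which is not finitely generated
would show up in one of the direct images, unless a component of $\Sigma$
of dimension $i+1$ is contracted by both projections. Since $\Gamma$ lies
in the product, the two contractions go in different directions. This
forces the images of such a component to contribute nothing to the
obstruction to finding $z$.

\begin{proof}[Proof of Theorems \ref{thm:cycle} and \ref{thm:main}]
Let $\gamma\in\Gamma$ be a point of codimension at most $3$. Resolve
$\Spec\cO_{\Gamma,\gamma}$ by Theorem \ref{thm:CP}, and extend the
resolution to a proper birational morphism of varieties $g\co U'\to U$,
with $U$ a neighborhood of $\gamma$. The image of the singular locus of
$U'$ is closed and misses $\gamma$, so after shrinking $U$ we may assume
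that $U'$ is smooth. Then $M_\Gamma|_U=Rg_*\cO_{U'}$ is coherent. Hence
$M_\Gamma$ is coherent outside a closed set of dimension at most $n-4$.

By \eqref{eq:push}, Theorem \ref{thm:RR} applies to $M_\Gamma$ whenever
$i\ge n-5$. This proves Theorem \ref{thm:cycle}, and with it the first
assertion of Theorem \ref{thm:main}. Classes of odd degree contribute
nothing, so for $n\le6$ only $x\in H^0(\pi,\Ql)$ remains. In that case
\eqref{eq:inv} follows from $\chi(\cO_{V_1})=\chi(\cO_{V_2})$, which is a
consequence of \eqref{eq:push} or of \cite{CR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alldim}\textup{(c)}]
Suppose that $f\co Z'\to\tG$ is smooth and that $Z'$ has a resolution
$g$. By Proposition \ref{prop:smooth}, $f^*M_{\tG}=Rg_*\cO$ is coherent.
By faithfully flat descent $M_{\tG}$ is coherent, and so is its direct
image $M_\Gamma$. Now $z=\tau_{n-j}(M_\Gamma)$ satisfies \eqref{eq:cycle}
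for every $j$.
\end{proof}

\section{Technical Details}
\label{sec:details}

We prove in turn Proposition \ref{prop:smooth}, Theorem \ref{thm:RR}, and
the rest of Theorem \ref{thm:alldim}. Let $f\co\bP^1_S\to S$ be the
projection and $N$ a complex on $\bP^1_S$. The resolution
$0\to\cO(-1,-1)\to\cO\to\cO_\Delta\to0$ of the diagonal shows that
\begin{equation}
\label{eq:beil}
Rf_*(N(-1))=0\quad\Longrightarrow\quad
f^*Rf_*N\xrightarrow{\ \cong\ }N .
\end{equation}

\begin{lem}
\label{lem:line}
Let $W$ be a valuation ring with fraction field $F$. Let $\fX$ be the
space of valuation rings of $F(t)$ containing $W$, and let $L$ be the
pull-back to $\fX$ of $\cO_{\bP^1_W}(-1)$. Then $R\Gamma(\fX,L)=0$ and
$R\Gamma(\fX,\cO)=W$.
\end{lem}

\begin{proof}
A finite set of rational functions containing $t$ maps $\Spec F(t)$ to a
product of copies of $\bP^1_W$. Call the closure of the image a
\emph{model}. Then $\fX$ is the inverse limit of the models.

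A model $Z$ has generic fiber $\bP^1_F$. Its reduced closed fiber $Z_0$
maps onto the closed fiber of $\bP^1_W$, and is connected by Zariski's
theorem \cite[Tag 0AY8]{St}. Each point of $Z_0$ is the center of a
valuation ring of $F(t)$ dominating $W$. The residue field of such a ring
has transcendence degree at most $1$ over that of $W$, so $\dim Z_0=1$.
Embed $Z$ in a projective space over $W$, and choose two forms of equal
degree with no common zero on $Z_0$. They have no common zero on $Z$, so
their ratio $\varphi$ is a finite morphism $Z\to\bP^1_W$. Thus $Z$ is the
union of two affine open sets $Z_\pm$, finite over
$\Spec W[\varphi^{\pm1}]$. It follows that $H^a(\fX,L)=0$ for $a\ge2$.
Restriction to the generic fiber shows that $H^0(\fX,L)=0$.

It remains to treat $H^1$. For $e\ge1$, view $L^e$ as the sheaf of those
$g\in F(t)$ for which $g$ and $t^eg$ are regular. A class in $H^1(Z,L)$
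is represented by a section $h$ of $L$ on $Z_+\cap Z_-$. Since
$H^1(\bP^1_F,\cO(-1))=0$, we can write
\[
h=h_+-h_-,\qquad h_\pm\in L(Z_\pm)\otimes_WF .
\]
We claim that $h_\pm$ is a section of $L$ on the preimage $\fX_\pm$ of
$Z_\pm$. This will show that the class dies on $\fX$. We may assume
$h\ne0$.

Let $G\subset F(\varphi)$ be the Gauss valuation ring over $W$. Let
$R_1,\dots,R_r$ be its extensions to $F(t)$, with valuations
$|\cdot|_1,\dots,|\cdot|_r$ written multiplicatively. Their value groups
lie in the divisible hull of $|F^\times|$. Let $c$ be the largest of the
values $|h_\pm|_s$ and $|th_\pm|_s$. Choose $e\ge1$ and $b\in F$ with
$|b|=c^e$, and put $g_\pm=h_\pm^e/b$.

The elements $g_\pm$ and $t^eg_\pm$ are integral over
$F[\varphi^{\pm1}]$. They lie in every $R_s$, so they are also integral
over $G$. Their minimal polynomials therefore have coefficients in
$F[\varphi^{\pm1}]\cap G=W[\varphi^{\pm1}]$. Hence $g_\pm$ is a section
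of $L^e$ on $\fX_\pm$. If $c\le1$, then $b\in W$, and the claim follows
from $h_\pm^e=bg_\pm$.

Suppose that $c>1$. Replace $Z$ by a larger model, and $Z_\pm$ by their
preimages, so that $g_\pm\in L^e(Z_\pm)$. At a valuation ring in
$\fX_+\cap\fX_-$ dominating $W$, measured in a local trivialization of
$L$, we have $|h_\pm|\le c$ and $|h_+-h_-|\le1$. Thus
$|h_+^e-h_-^e|\le c^{e-1}<|b|$. So $g_+$ and $g_-$ glue to a section $g$
of $L^e$ on $Z_0$. By the choice of $c$, it is nonzero at the center of
some $R_s$. On the other hand, $g$ and $t^eg$ define functions on $Z_0$
which vanish over $t=\infty$ and over $t=0$ respectively. Since $Z_0$ is
proper, connected and reduced, both functions are zero. Then the section
$g$ is zero, a contradiction. This proves that $R\Gamma(\fX,L)=0$.

Finally, let $N$ be the derived direct image of $\cO_\fX$ on $\bP^1_W$.
By \eqref{eq:beil}, $N=R\Gamma(\fX,\cO)\otimes_W\cO$. The local ring $G'$
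of $\bP^1_W$ at the generic point of the closed fiber is a valuation
ring, so the stalk of $N$ there is $G'$. As $G'$ is faithfully flat over
$W$, we get $R\Gamma(\fX,\cO)=W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Locally, a smooth $Z$-scheme is \'etale over $Z\times(\bP^1)^r$. So there
are two cases to consider.

First let $Z'=Z\times\bP^1$, and let $g\co\RZ(Z')\to\RZ(Z)$ be the
restriction map. The preimages of the quasi-compact open neighborhoods of
a point $W\in\RZ(Z)$ intersect in the space $\fX$ of Lemma
\ref{lem:line}. The lemma therefore computes the stalks of $Rg_*$, and
gives $Rg_*\cO(-1)=0$ and $Rg_*\cO=\cO$. Hence $Rf_*(M_{Z'}(-1))=0$ and
$Rf_*M_{Z'}=M_Z$. Now apply \eqref{eq:beil}.

Next let $f$ be \'etale. If $Z_1\to Z$ is a proper birational morphism of
varieties, so is $Z'\times_ZZ_1\to Z'$. By \eqref{eq:colim} and flat base
change, it is enough to show that these morphisms are cofinal. Let
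$Z''\to Z'$ be proper and birational. By the flattening theorem
\cite[I, 5.2.2]{RG}, there is a blow-up $Z_1\to Z$ over which the strict
transform $Z_1''$ of $Z''$ is flat. Since $f$ is \'etale,
$Z_1''\to Z'\times_ZZ_1$ is flat. It is also proper and birational, so it
is an isomorphism. Thus $Z'\times_ZZ_1$ dominates $Z''$.
\end{proof}

For Theorem \ref{thm:RR} we need two lemmas on complexes. The
\emph{dimension} of a point is the dimension of its closure. We write
$\Supp C$ for the set of points at which a complex $C$ has nonzero stalk;
this set need not be closed. If a stalk has cohomology of finite length,
$\chi$ denotes the alternating sum of the lengths.

\begin{lem}
\label{lem:approx}
Let $M$ be a complex on a variety. Suppose that $M$ is coherent on an
open set $U$, and that its cohomology sheaves have finitely generated
stalks at the points $\sigma_1,\dots,\sigma_s$. Then there are a coherent
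complex $N$ and a map $N\to M$ which is an isomorphism on $U$ and at
these points.
\end{lem}

\begin{proof}
Represent $M$ by a bounded complex $(M^a,d)$ of quasi-coherent sheaves.
Every quasi-coherent sheaf is the directed union of its coherent
subsheaves. So by descending induction on $a$ we can choose coherent
subsheaves $N^a\subset d^{-1}(N^{a+1})$ with two properties:
$dN^a=N^{a+1}\cap dM^a$, and $N^a\cap\ker d$ maps onto $\cH^a(M)$ on $U$
and at the given points. The first property makes the maps
$\cH^a(N)\to\cH^a(M)$ injective. The second makes them surjective where
required.
\end{proof}

\begin{lem}
\label{lem:stalk}
Let $f\co Z\to V$ be a proper morphism of varieties, and let $C$ be a
complex on $Z$ with $Rf_*C$ coherent. Let $y\in V$ be a point of
dimension $e$. Suppose that every point of $\Supp C$ whose image
specializes to $y$ has dimension at most $e$. Then these points $\sigma$
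have dimension $e$, map to $y$, and are finite in number. Moreover
\[
\cH^a(Rf_*C)_y=\bigoplus_\sigma\cH^a(C)_\sigma ,
\]
all these modules have finite length, and
$\chi((Rf_*C)_y)=\sum_\sigma[k(\sigma):k(y)]\,\chi(C_\sigma)$.
\end{lem}

\begin{proof}
We have $e\ge\dim\sigma\ge\dim f(\sigma)\ge e$. So $f(\sigma)=y$, the
residue extension is finite, and $\sigma$ is a closed point of the
Noetherian scheme $Z\times_V\Spec\cO_{V,y}$. On this scheme, each
coherent subsheaf of $\cH^a(C)$ is thus supported at finitely many closed
points. Hence $\cH^a(C)$ is a direct sum of skyscraper sheaves there, and
has no higher cohomology. This gives the displayed formula. The left side
is finitely generated over $\cO_{V,y}$, and each element of the right
side is killed by a power of the maximal ideal. So both sides have finite
length, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RR}]
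Consider the $\bQ$-vector space
\[
Q=\bigl(A_i(V_1)\oplus A_i(V_2)\bigr)\big/
\{(p_{1*}z,-p_{2*}z): z\in A_i(\Gamma)\}.
\]
For every $z$, the classes $p_{1*}z$ and $p_{2*}z$ have the same image in
$Q$. The theorem says exactly that $\tau_i(Rp_{1*}M)$ and
$\tau_i(Rp_{2*}M)$ have the same image in $Q$. This assertion is additive
in $M$, and it holds for coherent complexes. We may therefore replace $M$
by the cone of any map from a coherent complex to $M$.

Call a point $\sigma\in\Sigma$ of dimension $i+1$ \emph{doubly
contracted} if $p_1(\sigma)$ and $p_2(\sigma)$ both have dimension at
most $i$.

\smallskip
\emph{Step 1. We may assume that each point of $\Supp M$ has dimension at
most $i$ or is doubly contracted.}
By Lemma \ref{lem:approx}, we may first assume that
$\Supp M\subset\Sigma$. Let $\sigma\in\Sigma$ be a point of dimension
$i+1$ which is not doubly contracted. Then $y=p_\nu(\sigma)$ has
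dimension $i+1$ for some $\nu$. Lemma \ref{lem:stalk} applies at $y$,
because $\dim\Sigma\le i+1$. It shows that $M_\sigma$ has cohomology of
finite length. There are finitely many such points $\sigma$, and a second
application of Lemma \ref{lem:approx} removes them from the support.

\smallskip
\emph{Step 2. If $\sigma$ is doubly contracted and $y=p_\nu(\sigma)$ has
dimension $i$, then the cycle $[y]$ maps to zero in $Q$.}
By symmetry take $\nu=1$. Let $Z$ be the closure of $\sigma$, let $H$ be
an ample line bundle on $V_2$, and put $w=c_1(p_2^*H)\cap[Z]$. Then
\[
p_{2*}w=c_1(H)\cap p_{2*}[Z]=0,\qquad p_{1*}w=d\,[y],
\]
where $d$ is the degree of $H$ on the fiber of $Z$ over $y$. Since
$Z\subset V_1\times V_2$, that fiber is a curve embedded in
$V_2\otimes_kk(y)$. So $d>0$, and $[y]$ maps to zero.

\smallskip
\emph{Step 3. Comparison of the two cycles.}
By Step 1, every point of $p_\nu(\Supp M)$ has dimension at most $i$. So
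the coherent complex $Rp_{\nu*}M$ is supported in dimension at most $i$,
and
\[
\tau_i(Rp_{\nu*}M)=\sum_{\dim y=i}\chi\bigl((Rp_{\nu*}M)_y\bigr)\,[y].
\]
Call a point $y\in V_\nu$ of dimension $i$ \emph{essential} if $[y]$ is
nonzero in $Q$. Only essential points contribute to the image of this sum
in $Q$. By Steps 1 and 2, Lemma \ref{lem:stalk} applies with $e=i$ at
every essential point.

Let $E$ be the set of points $\sigma\in\Supp M$ of dimension $i$ for
which the common image of $p_{1*}[\sigma]$ and $p_{2*}[\sigma]$ in $Q$ is
nonzero. For either value of $\nu$, this is precisely the set of points
of $\Supp M$ lying over the essential points of $V_\nu$. The support of
$Rp_{\nu*}M$ has finitely many points of dimension $i$. So Lemma
\ref{lem:stalk} shows that $E$ is finite, that
\[
z_0=\sum_{\sigma\in E}\chi(M_\sigma)\,[\sigma]
\]
is a well-defined cycle, and that $\tau_i(Rp_{\nu*}M)$ and $p_{\nu*}z_0$
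have the same image in $Q$. The image of $p_{\nu*}z_0$ does not depend on
$\nu$, so the theorem follows.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. For nilpotent groups
we need an $\ell$-adic form of the weight argument of \cite{Ka}. Weights
on \'etale fundamental groups are studied in general in \cite{Pr}.

\begin{lem}
\label{lem:weights}
Let $V$ be a smooth projective variety, and let $T\subset V$ be a
connected closed set which the Albanese map $V\to A$ sends to a point.
Then every continuous homomorphism from $\pi_1(V)$ to a torsion-free
nilpotent pro-$\ell$ group is trivial on $\pi_1(T)$.
\end{lem}

\begin{proof}
We use only that $H^1(A,\Ql)\to H^1(V,\Ql)$ is an isomorphism. Define
$V\to A$, $T$, and a base point in $T$ over a normal finitely generated
subring of $k$ containing $1/\ell$. We can arrange that $V$ and $A$ are
smooth and projective over this ring, and that $T$ is contracted and has
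geometrically connected fibers. Specialization to a closed point induces
isomorphisms on the maximal pro-$\ell$ quotients of $\pi_1(V)$ and
$\pi_1(A)$, compatibly with the specialization map for $\pi_1(T)$
\cite[X, \S2 and 3.9]{SGA1}. So we may assume that $k$ is the algebraic
closure of a finite field over which all the data are defined.

Let $P$ be the largest torsion-free pro-$\ell$ quotient of $\pi_1(V)$ of
a given nilpotency class. It is an $\ell$-adic Lie group. Let $\fn$ be
its Lie algebra, and let $\fh\subset\fn$ be the Lie algebra of the image
of $\pi_1(T)$. Frobenius acts on both. The quotient $\fn/[\fn,\fn]$ is
dual to $H^1(V,\Ql)$ and has weight $-1$, so $[\fn,\fn]$ has weights at
most $-2$. As $T$ is contracted in $A$, we have $\fh\subset[\fn,\fn]$.
But $\fh/[\fh,\fh]$ is a quotient of the dual of $H^1(T,\Ql)$. Since $T$
is proper, that dual has weights at least $-1$ \cite[3.3.4]{De}. Hence
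$\fh=[\fh,\fh]$, and $\fh=0$ by nilpotence. So the image of $\pi_1(T)$ in
$P$ is finite, and therefore trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alldim}\textup{(a)} and
\textup{(b)}]
The two varieties have a common Albanese variety $A$, with maps
$\alpha_\nu\co V_\nu\to A$ satisfying $\alpha_1p_1=\alpha_2p_2$.

(a) We may assume that the $u_\nu$ are surjective. An open subgroup of
index $d$ in $\pi$ defines birational \'etale covers of $V_1$ and $V_2$,
and passing to them multiplies both sides of \eqref{eq:inv} by $d$. So we
may assume that $\pi$ is nilpotent. Then $x$ comes from the maximal
pro-$\ell$ quotient of $\pi$. This quotient is topologically finitely
generated and nilpotent, so it has an open torsion-free subgroup. We are
reduced to the case of a torsion-free nilpotent pro-$\ell$ group.

The Stein factorizations of the $\alpha_\nu$ give morphisms
$f_\nu\co V_\nu\to S$ to one and the same projective variety. Take a
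finite quotient of $\pi$ and the corresponding torsor on $V_1$. By Lemma
\ref{lem:weights}, it is trivial on each closed fiber of $f_1$. By proper
base change it is trivial \'etale locally on $S$. Since the fibers are
connected, it descends to $S$. Thus $u_1=v f_{1*}$ for a continuous
homomorphism $v\co\pi_1(S)\to\pi$, and restriction to a common open set
shows that $u_2=vf_{2*}$. Hence
\[
\Td_x(V_\nu,u_\nu)=\langle v^*x,\tau(Rf_{\nu*}\cO_{V_\nu})\rangle .
\]
By \eqref{eq:push}, the right side does not depend on $\nu$.

(b) If $x$ has degree $1$, then $u_\nu^*x=\alpha_\nu^*y$ for a single
class $y\in H^1(A,\Ql)$. Suppose next that $x$ has degree $2$ and that
$u_1^*x\in\NS(V_1)\otimes\Ql$. By \eqref{eq:agree}, $p_1^*u_1^*x$ has
degree zero on all curves in $\tG$ contracted by $p_2$. These are
rational linear conditions. So $u_1^*x=\sum_s\lambda_sD_{1,s}$, where
$\lambda_s\in\Ql$ and each divisor $D_{1,s}$ satisfies the same
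conditions.

Put $D_{2,s}=p_{2*}p_1^*D_{1,s}$. The divisor
$p_1^*D_{1,s}-p_2^*D_{2,s}$ on $\tG$ is exceptional and numerically
trivial over $V_2$. It is therefore zero, by the negativity lemma
\cite[Lemma 3.39]{KM}, which reduces to surfaces and holds in every
characteristic. The map $p_2^*$ is injective on cohomology by Poincar\'e
duality on $V_2$, so $u_2^*x=\sum_s\lambda_sD_{2,s}$.

Now take any finite collection of such pairs $(D_{1,s},D_{2,s})$, and any
integers $m_s$. The projection formula, applied to $M_{\tG}$, shows that
$R\alpha_{\nu*}\cO(\sum m_sD_{\nu,s})$ does not depend on $\nu$. By
Riemann--Roch, neither does
\[
\Bigl\langle\td(V_\nu)\cup\exp\Bigl(\sum m_sD_{\nu,s}\Bigr)\cup
\alpha_\nu^*y,\,[V_\nu]\Bigr\rangle
\]
for any $y\in H^*(A,\Ql)$. This is a polynomial in the $m_s$, and
comparing its coefficients proves (b).
\end{proof}

\section{A ``Converse Theorem'' for All Groups}
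\label{sec:converse}

We now ask whether the Todd class could be replaced by another polynomial
in the Chern classes. This section applies in two settings: that of
Definition \ref{def:Td}, and that of Theorem \ref{thm:complex}, where
$k=\bC$, the group is discrete, and the coefficients are rational. A
\emph{higher Chern number} in dimension $n$ is a function of smooth
projective $n$-folds of the form
\begin{equation}
\label{eq:xi}
\xi(V,u)=\sum_I\langle c_I(V)\cup u^*x_I,[V]\rangle .
\end{equation}
Here $I$ runs over the partitions of weight $|I|\le n$, $c_I$ is the
corresponding monomial in the Chern classes, and $x_I$ is a cohomology
class of $\pi$ of degree $2n-2|I|$.

As in \cite[\S4]{Ro}, we test $\xi$ on products with projective spaces.
The hypothesis made there on $\pi$ can be avoided because Chern classes
are algebraic, so that only the algebraic part of the homology of $\pi$
plays a role.

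\begin{thm}
\label{thm:converse}
Let $\pi$ be arbitrary. A higher Chern number $\xi$ in dimension $n$ is
invariant under birational morphisms of smooth projective varieties if
and only if there is a class $x$ such that $\xi(V,u)=\Td_x(V,u)$ for all
smooth projective $n$-folds $V$ and all $u$.
\end{thm}

\begin{proof}
A birational morphism $f$ of smooth projective varieties has
$Rf_*\cO=\cO$, so it preserves every $\Td_x$.

For the converse, call a class $y$ of degree $2m$ \emph{null} if
$\langle v^*y,[T]\rangle=0$ for every smooth projective $m$-fold $T$ and
every $v\co\pi_1(T)\to\pi$. Every projective variety is the image of a
smooth projective variety under a generically finite morphism
\cite[Theorem 4.1]{dJ}. So if $y$ is null, then $u^*y$ vanishes on all
algebraic cycles in $V$. In particular, a term of \eqref{eq:xi} with
$x_I$ null can be deleted.

Suppose that $\xi$ is invariant and that $x_I=0$ for $|I|>r$. We use
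induction on $r$, the case $r=0$ being clear. For a partition
$J=(j_1,\dots,j_s)$ of $r$, put
$\bP^J=\bP^{j_1}\times\dots\times\bP^{j_s}$. Let $T$ be a smooth
projective variety of dimension $n-r$, with $v\co\pi_1(T)\to\pi$. For
degree reasons,
\[
\xi(T\times\bP^J,v)=\sum_{|I|=r}c_I[\bP^J]\,\langle v^*x_I,[T]\rangle .
\]
Some smooth projective toric variety maps birationally to both $\bP^J$
and $\bP^r$, so this number does not depend on $J$. Put
$y=\sum_{|I|=r}c_I[\bP^r]\,x_I$, and write $\td_r=\sum_{|I|=r}t_Ic_I$.
Each $\bP^J$ has Todd genus $1$, and therefore
\[
\sum_{|I|=r}c_I[\bP^J]\,\langle v^*(x_I-t_Iy),[T]\rangle=0
\qquad\text{for all }J .
\]
The matrix $(c_I[\bP^J])$ is invertible \cite[Theorem 16.7]{MS}. Hence
each $x_I-t_Iy$ is null, and $\xi-\Td_y$ can be written using only
partitions of weight less than $r$. It is again invariant under
birational morphisms, so the induction hypothesis applies to it.
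\end{proof}

Thus, for every group, the birationally invariant higher Chern numbers
are exactly the higher Todd genera in characteristic $0$, and also in
characteristic $p$ when $n\le6$. Note that the theorem concerns the
values of $\xi$ on projective varieties. Birational invariance imposes no
condition on the rest of the complex bordism of $B\pi$.

\section{Examples and Concluding Remarks}
\label{sec:concl}

We end with the explicit content of the main theorem, an example special
to characteristic $p$, and the case that remains open.

\begin{example}
The cases $j=4$ and $j=5$ of Theorem \ref{thm:main} concern the classes
\begin{align*}
720\,\td_4&=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4,\\
1440\,\td_5&=-c_1^3c_2+3c_1c_2^2+c_1^2c_3-c_1c_4 .
\end{align*}
Suppose that $V$ is birational to $T\times\bP^4$, where $T$ is any smooth
projective $m$-fold. Let $\pi=\pi_1(T)=\pi_1(V)$ and
$x\in H^{2m}(\pi,\Ql)$, and write $x$ also for its images in the
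cohomology of $V$ and of $T$. Then
\[
\langle(-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4)(V)\cup x,[V]\rangle
=720\,\langle x,[T]\rangle .
\]
This holds in every characteristic, whether or not the rational map
$V\dashrightarrow T$ is a morphism.
\end{example}

\begin{example}
Birational equivalence cannot be weakened to purely inseparable
equivalence, although the \'etale topology does not see the difference.
In characteristic $3$, the Fermat quartic surface $Z$ is a K3 surface
whose function field has a purely inseparable extension that is rational
\cite{Sh}. Let $E$ be an elliptic curve, and choose
$x\in H^2(\pi_1(E),\Ql)$ with $\langle x,[E]\rangle=1$. The function
fields of $E\times Z$ and $E\times\bP^2$ have the same perfect closure,
and both varieties have fundamental group $\pi_1(E)$. Their higher Todd
genera for $x$ are $\chi(\cO_Z)=2$ and $\chi(\cO_{\bP^2})=1$.
\end{example}

\begin{rem}
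\label{rem:open}
The first case of Conjecture \ref{conj:main} that we leave open is $n=7$,
with $x$ of degree $2$ and $u_1^*x$ not a combination of divisor classes.
The whole conjecture would follow if $M_\Gamma$ were always coherent.
Coherence in codimension at most $c$ would give it for $j\le c+2$, in the
sense that the proof of Theorem \ref{thm:cycle} applies whenever
$M_\Gamma$ is coherent outside a closed set of dimension less than $n-c$.
Coherence is not a formal consequence of \eqref{eq:push}: on
$\bP^1\times\bP^1$, an infinite direct sum of copies of $\cO(-1,-1)$ has
both direct images equal to zero.
\end{rem}

\end{document}
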